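\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that graphs with $\Delta\geq 17$ and maximum average
degree less than $3$ are list $2$-distance $(\Delta+2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonamy, L\'ev\^eque and Pinlou proved that the square of a graph with
maximum degree $\Delta\geq 17$ and maximum average degree less than $3$ can
be colored from any lists of size $\Delta+2$. We give a short proof of this
theorem, with the same constants. By working with a critical subgraph of the
square, we replace their eleven reducible configurations with one inequality,
and their global structure theory with one count in a Gallai forest. The
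argument also gives their result on list injective $(\Delta+1)$-coloring.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The \emph{square} $G^2$ of a graph $G$ has
vertex set $V(G)$ and joins two vertices when their distance in $G$ is $1$ or
$2$. A \emph{$2$-distance coloring} of $G$ is a proper coloring of $G^2$. We
call $G$ \emph{list $2$-distance $c$-colorable} if, whenever each vertex is
given a list of $c$ colors, such a coloring can be chosen from the lists.

A closed neighborhood in $G$ is a clique in $G^2$, so a graph of maximum
degree $\Delta$ needs at least $\Delta+1$ colors. The study of planar graphs
goes back to Wegner~\cite{w77}; see Cranston's survey~\cite{c23}. Planar
graphs of girth $6$ may need $\Delta+2$ colors, however large $\Delta$
is~\cite{bgint04}. Dvo\v{r}\'ak, Kr\'al', Nejedl\'y and
\v{S}krekovski~\cite{dkns08} showed that $\Delta+2$ colors suffice for planar
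graphs of girth at least $6$ when $\Delta$ is large. Borodin and Ivanova
brought the threshold down to $18$~\cite{bi09a}, and to $24$ for list
coloring~\cite{bi09b}.

The \emph{maximum average degree} $\mad(G)$ is the largest value of
$2|E(F)|/|V(F)|$ over the nonempty subgraphs $F$ of $G$. By Euler's formula,
it is less than $3$ for planar graphs of girth at least $6$. The following
theorem therefore contains the upper bounds above.

\begin{theorem}[Bonamy, L\'ev\^eque and Pinlou~\cite{blp14}]\label{thm:main}
Let $k\geq 17$ be an integer. If $\Delta(G)\leq k$ and $\mad(G)<3$, then $G$
is list $2$-distance $(k+2)$-colorable.
\end{theorem}

In an \emph{injective coloring}, only vertices with a common neighbor must
have different colors. The same authors observed that one color can then be
saved.

\begin{theorem}[\cite{blp14}]\label{thm:inj}
Let $k\geq 17$ be an integer. If $\Delta(G)\leq k$ and $\mad(G)<3$, then $G$
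has an injective coloring from any lists of size $k+1$.
\end{theorem}

The threshold $17$ is still the one recorded for planar graphs of girth at
least $6$ in the recent survey~\cite{vsn26}, and the only proof of
Theorem~\ref{thm:main} that we know of is the original one. It excludes
eleven configurations, classifies the $2$-connected subgraphs of an auxiliary
graph, runs an induction on cacti, and checks nine discharging rules degree by
degree. The purpose of this paper is to give a much shorter proof.

Several ideas come from~\cite{blp14}: singling out \emph{support} vertices
(which we define differently), controlling them through degree-choosability,
and paying for them from a common pot. Some of our numerical amounts are also
theirs, after rescaling. The study of a critical graph through the blocks
formed by its vertices of low degree is due to Gallai~\cite{g63};
see~\cite{ksw96} for list coloring. We apply it to the square itself, and we
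measure a vertex by its number of neighbors in the critical set instead of by
its degree. This is what removes most of the cases.

Sections~\ref{sect:method} and~\ref{sect:term} set up the proof.
Sections~\ref{sect:conf} and~\ref{sect:support} establish one local and one
global inequality, and Section~\ref{sect:dis} derives Theorem~\ref{thm:main}
from them. Theorem~\ref{thm:inj} is proved in Section~\ref{sect:concl}.

\section{Method}\label{sect:method}

A \emph{Gallai forest} is a graph in which every block is a complete graph or
an odd cycle. We use only one external result, the classical theorem on
degree-choosability.

\begin{theorem}[Borodin~\cite{b77}; Erd\H{o}s, Rubin and
Taylor~\cite{ert80}]\label{thm:ert}
Let $F$ be a connected graph in which each vertex $v$ has a list of at least
$d_F(v)$ colors. If $F$ has no proper coloring from these lists, then $F$ is a
Gallai forest.
\end{theorem}

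Fix $k\geq 17$, a graph $G_0$ with $\Delta(G_0)\leq k$, and lists of size
$k+2$ from which $G_0^2$ cannot be colored. We must find a subgraph of $G_0$
of average degree at least $3$.

Choose an inclusion-minimal set $K\subseteq V(G_0)$ such that $H=G_0^2[K]$
cannot be colored from the lists. Delete from $G_0$ every edge with no end in
$K$, and then every vertex outside $K$ that has degree at most $1$. Call the
resulting graph $G$. No path of length at most $2$ between two vertices of $K$
has been destroyed, so $H=G^2[K]$. Moreover, each vertex of $G$ outside $K$
has at least two neighbors, all of them in $K$.

We will show that $2|E(G)|\geq 3|V(G)|$. The lists play no role beyond the
following standard lemma.

\begin{lemma}\label{lem:critical}
The graph $H$ has minimum degree at least $k+2$. Any set $S$ of vertices of
degree exactly $k+2$ in $H$ induces a Gallai forest in $H$.
\end{lemma}

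\begin{proof}
By minimality, $H-v$ can be colored for every $v\in K$, and the coloring would
extend to $v$ if $d_H(v)\leq k+1$. Now let $F$ be a component of $H[S]$, and
color $H-V(F)$. Each vertex $v$ of $F$ has at least
$k+2-(d_H(v)-d_F(v))=d_F(v)$ colors left. As the coloring does not extend to
$F$, Theorem~\ref{thm:ert} applies.
\end{proof}

\section{Terminology}\label{sect:term}

Unless another graph is named, adjacency, degrees $d(u)$, neighborhoods $N(u)$
and closed neighborhoods $N[u]$ refer to $G$. A vertex of $G$ is
\begin{itemize}
\item \emph{large} if it has at least four neighbors in $K$;
\item \emph{small} if it is in $K$ and is not large;
\item \emph{light} if it is outside $K$ and is not large.
\end{itemize}
A light vertex has degree $2$ or $3$. The \emph{load} of a vertex $u$ is
\[
w(u)=\begin{cases}
d(u)-1 & \text{if $u$ is light,}\\
|N(u)\cap K| & \text{otherwise.}
\end{cases}
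\]
Thus large vertices have load at least $4$, and small vertices have load at
most $3$. Every neighbor $u$ of a vertex of $K$ satisfies $1\leq w(u)\leq k$.

A \emph{support} is a vertex of $K$ that either has degree $2$ and neighbors
of loads $k,2$, or has degree $3$ and neighbors of loads $k,1,1$. Its neighbor
of load $k$ is its \emph{root}. Supports are small and roots are large.

\section{Forbidden configurations}\label{sect:conf}

Only one configuration has to be excluded, namely a vertex of $K$ whose
neighbors have too little load. For $v\in K$ and $u\in N(v)$, put
\[
A_v(u)=(N[u]\cap K)\setminus\{v\}.
\]

\begin{lemma}\label{lem:local}
Every vertex $v\in K$ satisfies
\begin{equation}\label{eq:load}
\sum_{u\in N(v)} w(u)\geq k+2 .
\end{equation}
If $v$ is a support, then $d_H(v)=k+2$, the sets $A_v(u)$ are pairwise
disjoint and have sizes $w(u)$, and the root of $v$ lies in $K$.
\end{lemma}

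\begin{proof}
The neighborhood of $v$ in $H$ is the union of the sets $A_v(u)$. The size of
$A_v(u)$ is $w(u)-1$ if $u$ is a large vertex outside $K$, and $w(u)$
otherwise. By Lemma~\ref{lem:critical},
\[
k+2\leq d_H(v)\leq\sum_{u\in N(v)}|A_v(u)|\leq\sum_{u\in N(v)}w(u).
\]
For a support, equality holds throughout, which gives the remaining assertions.
\end{proof}

Since loads are at most $k$, inequality~\eqref{eq:load} has the following
immediate consequence.

\begin{lemma}\label{lem:two}
Every vertex of $K$ has degree at least $2$. If $v\in K$ has degree $2$, then
it has no neighbor of load $1$, and it is a support if it has a neighbor of
load $2$. In particular, two adjacent vertices of $K$ of degree $2$ are both
supports.\qed
\end{lemma}

\section{Structure of support vertices}\label{sect:support}

We start with a lemma on arbitrary Gallai forests.

\begin{lemma}\label{lem:gallai}
Let $J$ be a Gallai forest whose vertex set is partitioned into $p$ cliques,
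called \emph{classes}. Suppose that each \emph{cross edge}, that is, each edge
between two classes, has a \emph{cost} of $1$ or $2$, and that the cross edges
at any vertex cost at most $2$ in total. Then the total cost of all cross
edges is at most $2p$.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$, the empty graph being trivial. An isolated
vertex can be deleted, so assume that there is none. Choose a block $B$
containing at most one cut vertex, and choose $x\in V(B)$ so that the vertices
of $B-x$ have all their neighbors in $B$. A class that meets $B-x$ is then
contained in $B$.

Let $q$ be the number of classes that meet $B$. Deleting $B-x$ removes $q-1$
classes and the edges of $B$. So we are done by induction if the cross edges
of $B$ cost at most $2(q-1)$. This is clear if $q=1$ or if $B$ is a single
edge. Otherwise $q\geq2$, and there are two cases.

\begin{enumerate}
\item \emph{$B$ is an odd cycle (possibly a triangle).} Each of the $q$
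classes meets $B$ in one vertex or in two consecutive vertices. Hence $B$ has
exactly $q$ cross edges, and its other edges form a matching. Since $B$ is
odd, two of its cross edges share an end, so they cost $1$ each. The cost of
$B$ is at most $2+2(q-2)=2(q-1)$.

\item \emph{$B$ is complete and has at least four vertices.} Each vertex is on
at most two cross edges, so each of the $q$ classes misses at most two
vertices of $B$. One of them misses at least half of $B$. Therefore $B$ has
four vertices, and two classes meet it, in two vertices each. Both classes meet
$B-x$, so both are contained in $B$. Every vertex of $B$ is on two cross edges
of $B$, hence on no other cross edge. Thus $B$ is a component of $J$, with two
classes and cost $4$. We delete all of $B$ and apply induction.\qedhere
\end{enumerate}
\end{proof}

The second case corresponds to the configuration called a \emph{lock}
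in~\cite{blp14}.

Let $p$ be the number of roots, and let $a$ be the number of edges of $G$ that
join two supports. For a light vertex $x$, let $t(x)$ be the number of
supports adjacent to $x$.

\begin{lemma}\label{lem:pot}
$\displaystyle 2a+\sum_{x\text{ light}}\binom{t(x)}{2}\leq 2p$.
\end{lemma}

\begin{proof}
Let $J$ be the subgraph of $H$ induced by the supports. It is a Gallai forest
by Lemmas~\ref{lem:critical} and~\ref{lem:local}. Grouping the supports by
root partitions $J$ into $p$ cliques. Give a cross edge cost $2$ if it is an
edge of $G$, and cost $1$ otherwise.

Let $s$ be a support with root $r$. The supports in $A_s(r)$ are exactly the
other supports with root $r$. By Lemma~\ref{lem:local}, the sets $A_s(u)$ with
$u\neq r$ are disjoint from $A_s(r)$ and contain two vertices in all. The
cross edges at $s$ join $s$ to the supports among these two vertices. If $s$
is adjacent in $G$ to a support $s'$, then the two vertices are $s'$ and the
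root of $s'$, as both lie in $A_s(s')$. A root is not a support, so $ss'$ is
then the only cross edge at $s$. In every case, the cross edges at $s$ cost at
most $2$. By Lemma~\ref{lem:gallai}, the total cost is at most $2p$.

Finally, if a support $s'$ is adjacent to $s$, or shares a light neighbor $x$
with $s$, then $s'$ lies in $A_s(s')$ or in $A_s(x)$, respectively. So $ss'$
is a cross edge. As the sets $A_s(u)$ are disjoint, it arises in only one such
way. The left-hand side of the inequality is therefore at most the total cost.
\end{proof}

\section{Discharging rules}\label{sect:dis}

Place $10$ units of charge on each edge of $G$. We will move the charge so
that every vertex gets at least $15$.

Define $f(1)=2$, $f(2)=4$, and $f(i)=10-\lceil 15/i\rceil$ for $i\geq3$:
\[
\begin{array}{c|ccccccc}
i & 1 & 2 & 3 & 4 & 5\text{ to }7 & 8\text{ to }14 & \geq 15\\ \hline
f(i) & 2 & 4 & 5 & 6 & 7 & 8 & 9
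\end{array}
\]
This function is nondecreasing. It is also subadditive:
$f(i+j)\leq f(i)+f(j)$. For $j\leq2$, this holds because $f$ grows by at most
$2$ at each step. For $i,j\geq3$, the right-hand side is at least $10$.

The rules are as follows.
\begin{itemize}
\item \emph{Rule $R_1$.} A large vertex $u$ takes $\lceil 15/w(u)\rceil$ from
each edge $uv$ with $v\in K$.
\item \emph{Rule $R_2$.} A small vertex $v$ takes $f(w(u))$ from each edge
$uv$. This amount is raised to $6$ if $d(v)=2$ and $w(u)\leq3$. It is raised
to $3$ if $v$ is a support and $w(u)=1$.
\item \emph{Rule $R_3$.} A light vertex takes whatever remains on its edges.
\item \emph{Rule $R_g$.} Each root pays $2$ into an initially empty pot. The
pot pays $2$ to each edge joining two supports, and $\binom{t(x)}{2}$ to each
light vertex $x$.
\end{itemize}
By Lemma~\ref{lem:pot}, the pot ends with nonnegative charge.

\begin{lemma}\label{lem:edges}
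Every edge ends with nonnegative charge.
\end{lemma}

\begin{proof}
If an edge has a light end, then its other end takes at most $9$, and the
light end takes the rest. If both ends are large, then each takes at most $4$.
If one end $u$ is large and the other is small, then together they take
$\lceil 15/w(u)\rceil+f(w(u))=10$.

Suppose that both ends are small. If neither has degree $2$, then each takes
at most $5$. If exactly one has degree $2$, then it takes $6$; its load is at
most $2$, so the other end takes at most $4$. If both have degree $2$, then
they take $12$ together. In that case they are supports by
Lemma~\ref{lem:two}, and the pot supplies the missing $2$.
\end{proof}

\begin{lemma}\label{lem:vertices}
Every vertex ends with charge at least $15$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $G$.
\begin{enumerate}
\item \emph{$v$ is large.} It takes $w(v)\lceil 15/w(v)\rceil\geq15$. If it is
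a root, then it takes $k$ and pays $2$, and $k-2\geq15$.

\item \emph{$v$ is small and has a neighbor $u$ of load at least $15$.} It
takes $9$ from $uv$, and needs $6$ more. If $d(v)=2$, then its other edge
gives at least $6$. If $d(v)\geq4$, then three other edges give at least $2$
each. If $d(v)=3$, then its other two edges give at least $4+2$, unless both
lead to vertices of load $1$. In that case $w(u)=k$ by~\eqref{eq:load}, so $v$
is a support and these edges give $3+3$.

\item \emph{$v$ is small and all its neighbors have load at most $14$.} These
loads sum to at least $19$ by~\eqref{eq:load}. Some group of them has a sum
between $5$ and $14$: take one load that is at least $5$ if there is one, and
otherwise add loads until the sum reaches $5$. The other loads form a second
group. Both groups have sum at least $5$, and one has sum at least $10$. By
subadditivity, $v$ takes at least $f(5)+f(10)=15$.

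\item \emph{$v$ is light.} Put $t=t(v)$. Large neighbors take nothing from the
edges at $v$. If $d(v)=2$, then $w(v)=1$. By Lemma~\ref{lem:two}, a small
neighbor takes $3$ if it is a support, and $2$ otherwise. So $v$ ends with at
least $16-t+\binom t2\geq15$. If $d(v)=3$, then $w(v)=2$. By
Lemma~\ref{lem:two}, a small neighbor takes $6$ if it is a support, and $4$
otherwise. So $v$ ends with at least $18-2t+\binom t2\geq15$.\qedhere
\end{enumerate}
\end{proof}

The total charge has not changed, so $10|E(G)|\geq15|V(G)|$. Since $G$ is a
nonempty subgraph of $G_0$, we get $\mad(G_0)\geq3$. This proves
Theorem~\ref{thm:main}.

\section{Conclusion}\label{sect:concl}

The proof uses $k\geq17$ in two essential places: a root must be able to pay
$2$ into the pot, and the loads around a vertex of $K$ must sum to at least
$19$. We end by adapting it to injective coloring.

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
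Take lists of size $k+1$, and replace the square by the graph that joins two
vertices when they have a common neighbor. Define $K$, $H$, $G$, loads and
supports as before. Lemma~\ref{lem:critical} holds with $k+1$ in place of
$k+2$. Now put $A_v(u)=(N(u)\cap K)\setminus\{v\}$. This set has size $w(u)$
if $u$ is light, and $w(u)-1$ otherwise. If $v\in K$ has $m$ neighbors that
are not light, then
\[
\sum_{u\in N(v)}w(u)\geq d_H(v)+m\geq k+1+m .
\]
If $m=0$, then $v$ is small and has at least $(k+1)/2\geq9$ neighbors, so it
takes at least $18$ by $R_2$. Every other vertex of $K$
satisfies~\eqref{eq:load}, and Lemma~\ref{lem:two} remains true.

For a support $v$, the sum above is $k+2$ and $m\geq1$. Hence $m=1$,
$d_H(v)=k+1$, and the sets $A_v(u)$ are pairwise disjoint. All neighbors of
$v$ other than its root are light, so their sets $A_v(u)$ contain two vertices
in all, and no two supports are adjacent. The proof of Lemma~\ref{lem:pot}
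therefore applies, with $a=0$; it needed roots to lie in $K$ only for adjacent
supports. The rest of Section~\ref{sect:dis} is unchanged.
\end{proof}

\end{document}
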